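\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}\newcommand{\NN}{\mathbb N}
\newcommand{\Roe}{C^*_{\rm Roe}}\newcommand{\Cp}{C^*_{\rm cp}}
\newcommand{\Ql}{C^*_{\rm ql}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rigidity of Roe-like algebras without countable generation}
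\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez and Vigolo proved that proper extended metric spaces with stably isomorphic Roe-like $C^*$-algebras are coarsely equivalent. We study this problem for arbitrary coarse spaces. For ample modules, each of their two hypotheses, coarse local finiteness and countable generation, turns out to suffice without the other. For the controlled propagation and quasi-local algebras only one of the two spaces needs to satisfy either hypothesis, and no hypothesis is needed if the rank of the modules exceeds the cardinality of the spaces. In contrast, we construct inequivalent countable coarse spaces whose algebras of countable rank are isomorphic.

We also prove stable rigidity for arbitrary faithful modules over coarse spaces of bounded geometry, and we compute multiplier algebras and outer automorphism groups.
\end{abstract}
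\maketitle

\section{Introduction}

The $C^*$-rigidity problem asks whether a coarse space can be recovered from its operator algebras. Its solution for metric spaces uses in an essential way that their coarse structures are countably generated. This paper examines what happens when that assumption is removed.

\subsection{Stable rigidity: background and statements}
A module over a coarse space $X$ gives rise to the Roe algebra $\Roe$, the algebra $\Cp$ of limits of operators of controlled propagation, and the quasi-local algebra $\Ql$. Following \cite{MV}, we call these \emph{Roe-like} algebras and denote any of them by $\cR$. The last two are unital. For the module $\ell^2(X)$, the algebra $\Cp$ is the uniform Roe algebra $C^*_u(X)$.

For an infinite cardinal $\kappa\geq|X|$, the \emph{ample} module $\ell^2(X)\otimes\ell^2(\kappa)$ gives the Roe-like algebras $\cR_\kappa(X)$ \emph{of rank $\kappa$}. They are invariant under coarse equivalence. They are thus defined whenever the \emph{coarse cardinality} of $X$, the least cardinality of an equivalent space, is at most $\kappa$. The classical Roe algebra of a proper metric space has rank $\aleph_0$.

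\v{S}pakula and Willett \cite{SW} proved rigidity for metric spaces of bounded geometry with property A. Property A was removed in \cite{BBFKVW} for uniform Roe algebras and in \cite{MVbg} for Roe algebras, and Vignati \cite{Vig} showed that an isomorphism of uniform Roe algebras even yields a bijective coarse equivalence. The most general metric result is the Stable Rigidity Theorem of Mart\'inez and Vigolo \cite[Theorem 8.2.2]{MV}. It requires both spaces to be countably generated, and a space whose algebra is not unital must in addition be coarsely locally finite. They leave open how far countable generation is needed.

Work on non-metrizable spaces has concentrated on uniform Roe algebras of uniformly locally finite spaces. After partial results in \cite{BF,BFV}, Zhang \cite{Zha} proved that an isomorphism of such algebras always yields a bijective coarse equivalence. His theorem does not treat stable isomorphisms, ample modules, quasi-local algebras or spaces of unbounded geometry. Our main result is the following. Here $L_1,L_2$ are arbitrary non-zero Hilbert spaces, and $\cR_1,\cR_2$ may be of different kinds.

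\begin{alphthm}[cf.\ Theorem \ref{thm:ample}]\label{A}
Let $X$ and $Y$ be coarse spaces of coarse cardinality at most $\kappa$. Assume one of the following:
\begin{enumerate}[label=\rm(\roman*)]
\item each of $X$ and $Y$ is coarsely locally finite \emph{or} countably generated;
\item $\cR_1,\cR_2$ are unital, and \emph{one} of $X$ and $Y$ is coarsely locally finite or countably generated;
\item $\cR_1,\cR_2$ are unital, and both coarse cardinalities are less than $\kappa$.
\end{enumerate}
If $\cR_{1,\kappa}(X)\otimes\KK(L_1)\cong\cR_{2,\kappa}(Y)\otimes\KK(L_2)$, then $X$ and $Y$ are coarsely equivalent.
\end{alphthm}

By (i), the Roe algebra is a complete coarse invariant for all coarsely locally finite spaces, and also for all metric spaces, proper or not. By (iii), the unital algebras of large rank classify \emph{all} coarse spaces. One would like to drop the alternatives (i)--(iii) altogether. For Roe algebras this is ruled out by an example in \cite{MV} (see Remark \ref{rem:roe}). We show that it is impossible for the unital algebras as well.

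\begin{alphthm}[cf.\ Theorem \ref{thm:counter}]\label{B}
There are countable coarse spaces $X$ and $Y$ that are not coarsely equivalent, although $C^*_{{\rm cp},\aleph_0}(X)\cong C^*_{{\rm cp},\aleph_0}(Y)$ and $C^*_{{\rm ql},\aleph_0}(X)\cong C^*_{{\rm ql},\aleph_0}(Y)$.
\end{alphthm}

Thus the unital algebras of rank $\kappa$ classify countable coarse spaces if and only if $\kappa$ is uncountable. Ampleness cannot be omitted from Theorem \ref{A} either (Example \ref{ex:max}). Under bounded geometry, however, every faithful module will do.

\begin{alphthm}[cf.\ Theorem \ref{thm:bg}]\label{C}
Let $X$ and $Y$ be coarse spaces of bounded geometry with faithful discrete modules $H_X$ and $H_Y$. If $\cR_1(H_X)\otimes\KK(L_1)\cong\cR_2(H_Y)\otimes\KK(L_2)$, then $X$ and $Y$ are coarsely equivalent.
\end{alphthm}

In particular, two uniformly locally finite coarse spaces are coarsely equivalent if and only if their uniform Roe algebras are Morita equivalent. For metric spaces this is in \cite{BBFKVW}.

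\subsection{The route to rigidity}
As usual, an isomorphism is spatial, so we may work with one Hilbert space that is a module over both spaces. The proof in \cite{MV} continues with a uniformization theorem, based on Baire category, and a concentration inequality. Our proof of Theorem \ref{A} uses neither. It has three steps.

\subsubsection*{Decoupling} In an ample module one can select basis vectors that remain almost orthogonal under all cut-offs by subsets of $X$. Hence the quasi-locality of a \emph{single} isometry gives information at every point at once.

\subsubsection*{Localization} We deduce that every $x\in X$ has $\kappa$ orthonormal vectors concentrated near it, and then that these can be found in one fibre over $Y$. This second point is where (i)--(iii) are used, and it is what fails in Theorem \ref{B}. It produces an isometry that covers a map $f\colon X\to Y$ and is close to an operator of controlled propagation on $X$. This forces $f$ to be a coarse equivalence.

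\subsubsection*{Reductions} Roe algebras are reduced to the unital case by computing their multipliers. Stable isomorphisms are reduced to isomorphisms by Pe\l czy\'nski's decomposition method \cite{Pel}.

\smallskip
Theorem \ref{C} needs a different argument. It follows the outline of Zhang's proof, namely random signs followed by a finite colouring. The additional work is due to fibres of unbounded or infinite dimension.

\subsection{Refined rigidity and consequences}
The proof of Theorem \ref{A} also describes the isomorphisms. Each is implemented by a unitary covering a coarse equivalence, composed with a quasi-local unitary. We obtain the following extension of results of Braga--Vignati \cite{BV} and of \cite[Chapter 11]{MV}.

\begin{alphcor}[cf.\ Proposition \ref{prop:mult} and Corollary \ref{cor:out}]
Let $X$ be coarsely locally finite or countably generated, of coarse cardinality at most $\kappa$. Then $C^*_{{\rm cp},\kappa}(X)$ is the multiplier algebra of $C^*_{{\rm Roe},\kappa}(X)$. The outer automorphism group of each $\cR_\kappa(X)$ is the group of coarse equivalences of $X$ modulo closeness.
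\end{alphcor}

\subsection{Structure of the paper}
Section \ref{s:prelim} contains preliminaries. Section \ref{s:local} is the core of the proof of Theorem \ref{A}, which is completed in Section \ref{s:rigid}. Sections \ref{s:bg} and \ref{s:limits} prove Theorems \ref{C} and \ref{B}, and depend only on Section \ref{s:prelim}. One case that we do not settle is recorded in Remark \ref{rem:open}.

\medskip\noindent\textbf{Assumptions and notation.}
Coarse spaces are non-empty. Hilbert spaces need not be separable. Inner products are linear in the second variable, and $\xi\zeta^*$ is the operator $v\mapsto\langle\zeta,v\rangle\xi$.

\section{Coarse geometric setup}\label{s:prelim}

We recall the necessary language from \cite{Roe,MVmod,MV} and record a few elementary facts.

\subsection{Coarse spaces and modules}
A \emph{coarse structure} on $X$ is a family of relations, called \emph{entourages}, that contains the diagonal and is closed under subsets, finite unions, transposition and composition. The coarse structures of $X$ and $Y$ are always $\cE$ and $\cF$. We write $E(A)=\{x'\mid (x',x)\in E\text{ for some }x\in A\}$. A set $B$ is \emph{bounded} if $B\times B\in\cE$, and the \emph{components} of $X$ are the classes of the equivalence relation $\bigcup\cE$. A map $f\colon X\to Y$ is a coarse equivalence if and only if images and preimages of entourages under $f\times f$ are entourages and $F(f(X))=Y$ for some $F\in\cF$.

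The space $X$ is \emph{locally finite} if its bounded sets are finite, and \emph{uniformly locally finite} if $\sup_x|E(x)|<\infty$ for all $E\in\cE$. It is \emph{coarsely locally finite}, resp.\ of \emph{bounded geometry}, if it is coarsely equivalent to such a space. It is \emph{countably generated} if $\cE$ has an increasing cofinal sequence, or equivalently if it comes from an extended metric.

A \emph{module} over $X$ is a Hilbert space $H=\bigoplus_{x\in X}H_x$ with non-zero \emph{fibres} $H_x$. The projection onto $\bigoplus_{x\in A}H_x$ is $p_A$. Over $Y$ we write $K_y$ and $q_B$. Every faithful discrete module in the sense of \cite{MV} has this form after $X$ is replaced by an equivalent space. The new space can be taken (uniformly) locally finite if $X$ is coarsely locally finite (of bounded geometry): push the fibres forward along a coarse equivalence and discard the points with zero fibre. This does not change the algebras below.

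\subsection{Roe-like algebras}
An operator $T$ is \emph{supported in} $R\subseteq X\times X$ if $p_{x'}Tp_x=0$ for $(x',x)\notin R$. It is \emph{diagonal} if it is supported in the diagonal, and \emph{controlled} if it is supported in an entourage. It is \emph{locally compact} if $p_BT$ and $Tp_B$ are compact for all bounded $B$. It is \emph{$\eps$-$E$-quasi-local} if $\|p_{A'}Tp_A\|\leq\eps$ whenever $(A'\times A)\cap E=\emptyset$, and \emph{quasi-local} if for every $\eps>0$ this holds for some $E\in\cE$. The algebras
\[\Roe(X)\subseteq\Cp(X)\subseteq\Ql(X)\]
are, in order, the closure of the locally compact controlled operators, the closure of the controlled operators, and the quasi-local operators. The module is left implicit. Controlled operators are multipliers of all three algebras.

An operator $V$ from a module over $X$ to one over $Y$ \emph{covers} a map $f$ if, for some $F\in\cF$, we have $Vp_x=q_{F(f(x))}Vp_x$ for all $x$. If a unitary $V$ covers a coarse equivalence, then $\Ad V$ identifies the corresponding Roe-like algebras. Such a unitary exists if all fibres have the same infinite dimension $\kappa\geq|X|,|Y|$. Indeed, let $\Gamma\subseteq Y\times X$ be the union of the graphs of $f$ and of a coarse inverse. Then $\ell^2(\Gamma)\otimes\ell^2(\kappa)$ is a module of this kind over both spaces.

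We regard $\cA=\cR_1(X)\otimes\KK(L_1)$ as acting on the module $H=H_X\otimes L_1$. Its elements are quasi-local, so they commute with $p_C$ for each component $C$. Its minimal closed ideals are the algebras $\KK(p_CH)$, and their sum is essential. Isomorphisms between algebras of compact operators are spatial, so we get the following (cf.\ \cite[Proposition 8.1.1]{MV}).

\begin{lemma}\label{lem:spatial}
Every isomorphism $\cR_1(X)\otimes\KK(L_1)\to\cR_2(Y)\otimes\KK(L_2)$ is implemented by a unitary that sends each $p_C$ to $q_{C'}$ for a component $C'$ of $Y$.\qed
\end{lemma}

We will use this unitary to identify the two Hilbert spaces and the two algebras.

\subsection{Tame spaces and band operators}
Call $X$ \emph{tame} if it is locally finite or countably generated. In the first case put $\cE_0=\cE$. In the second, let $\cE_0=(E_n)$ be an increasing cofinal sequence of entourages containing the diagonal. Call a set \emph{small} if it is a finite union of bounded sets. Tame spaces have two properties.
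\begin{enumerate}[label=(T\arabic*)]
\item For bounded $B$ there are only finitely many traces $E\cap(B\times B)$ with $E\in\cE_0$. There are at most $\max(|X|,\aleph_0)$ sets $E(x)$ with $E\in\cE_0$ and $x\in X$.
\item Suppose finite sets $A_n$ are chosen recursively, and each can be taken outside any prescribed small set. Then we can make them disjoint and such that every bounded set meets only finitely many of them. To do so, let $A_n$ avoid $A_1\cup\dots\cup A_{n-1}$, resp.\ $E_n(A_1\cup\dots\cup A_{n-1})$. Given $u_n\in p_{A_n}H$, the diagonal projection onto the closed span of all $p_xu_n$ then lies in $\Roe(X)$ and fixes every $u_n$.
\end{enumerate}

The next lemma is the classical approximation by block tridiagonal operators.

\begin{lemma}\label{lem:band}
Let $T$ act on $\bigoplus_{z\in Z}H_z$, and let $B_1\subseteq B_2\subseteq\cdots$ have union $Z$. Suppose $\lim_n\|p_{Z\setminus B_n}Tp_{B_m}\|=0$ for every $m$, and likewise for $T^*$. For every $\eps>0$ there is a subsequence $(Z_n)$ of $(B_n)$ such that, with $Z_0=\emptyset$ and $D_n=Z_n\setminus Z_{n-1}$,
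\[\Bigl\|T-\sum_{|m-n|\leq1}p_{D_m}Tp_{D_n}\Bigr\|\leq\eps.\]
\end{lemma}
\begin{proof}
Choose $Z_{n+1}$ so that $p_{Z\setminus Z_{n+1}}Tp_{D_n}$ and $p_{D_n}Tp_{Z\setminus Z_{n+1}}$ have norm at most $2^{-n-1}\eps$. The difference in question is the sum of all these operators.
\end{proof}

The band sum consists of three diagonals, $m-n=-1,0,1$. The norm of each is the supremum of the norms of its blocks.

\section{Localization in ample modules}\label{s:local}

The goal of this section is to construct a coarse equivalence in the following setting.

\begin{convention}\label{conv:ample}
The cardinal $\kappa\geq|X|,|Y|$ is infinite, $H=\bigoplus_xH_x=\bigoplus_yK_y$, all fibres have dimension $\kappa$, and
\[\Cp(X)\subseteq\Ql(Y),\qquad\Cp(Y)\subseteq\Ql(X).\]
We fix an orthonormal basis $\Omega_y$ of each $K_y$ and put $\Omega=\bigcup_y\Omega_y$. A unit vector $w$ is \emph{$\delta$-concentrated on} $A\subseteq X$ if $\|p_{X\setminus A}w\|\leq\delta$.
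\end{convention}

\subsection{Decoupling}
Fibres of infinite dimension are used in \cite[\S10.3]{MV} to make finitely many error terms orthogonal. We need a version that handles all cut-offs at once.

\begin{lemma}\label{lem:decouple}
Let $|I|\leq\kappa$, let $S_i\subseteq\Omega$ have cardinality $\kappa$ for each $i\in I$, and let $0<\eta<1$. There are distinct $w_i\in S_i$ such that, for all sets $A_i\subseteq X$ and all unit vectors $\alpha\in\ell^2(I)$,
\[\biggl|\,\Bigl\|\sum_i\alpha_ip_{A_i}w_i\Bigr\|^2-\sum_i|\alpha_i|^2\|p_{A_i}w_i\|^2\biggr|\leq\eta.\]
\end{lemma}
\begin{proof}
Put $c(u,w)=\sum_x|\langle p_xu,w\rangle|$. This is symmetric, it dominates every $|\langle p_Au,p_{A'}w\rangle|$, and $c(w,w)=1$ for $w\in\Omega$. Fix $u$ and $\theta>0$, and take a finite $A$ with $\|p_{X\setminus A}u\|\leq\theta/2$. For $w\in\Omega$, the Cauchy--Schwarz inequality gives $c(u,w)\leq\theta/2+\sum_{x\in A}|\langle p_xu,w\rangle|$. By Bessel's inequality, $c(u,w)>\theta$ for only finitely many $w\in\Omega$.

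If $\kappa=\aleph_0$, take $I\subseteq\{1,2,\dots\}$ and choose $w_i$ recursively with $c(w_j,w_i)\leq2^{-i-j}\eta$ for $j<i$. If $\kappa$ is uncountable, well-order $I$ in type at most $\kappa$ and require $c(w_j,w_i)=0$ for $j<i$. Each step excludes fewer than $\kappa$ vectors. In both cases $\sum_{j\neq i}c(w_i,w_j)\leq\eta$ for every $i$, so the $w_i$ are distinct. By the Schur test, the off-diagonal part of the Gram matrix of $(p_{A_i}w_i)$ has norm at most $\eta$.
\end{proof}

\subsection{Finding concentrated vectors}
The first consequence holds for arbitrary coarse spaces.

\begin{lemma}\label{lem:many}
For every $\delta>0$ there is $E\in\cE$ such that, for every $x$, the set $G_x$ of vectors in $\Omega$ that are $\delta$-concentrated on $E(x)$ has cardinality $\kappa$.
\end{lemma}
\begin{proof}
Choose $0<\eta<1$ with $\eta^2+\eta<\delta^2$. Apply Lemma \ref{lem:decouple} with $I=\Omega$ and $S_i=\Omega_y$ for $i\in\Omega_y$. The isometry $T\colon i\mapsto w_i$ is diagonal over $Y$, hence $\eta$-$E$-quasi-local for some $E\in\cE$. For a unit vector $v=\sum_i\alpha_i\,i\in H_x$ we get
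\[\sum_i|\alpha_i|^2\|p_{X\setminus E(x)}w_i\|^2\leq\|p_{X\setminus E(x)}Tv\|^2+\eta\leq\eta^2+\eta<\delta^2.\]
Suppose $|G_x|<\kappa=\dim H_x$. Then we can choose $v$ orthogonal to every $i$ with $w_i\in G_x$. The left-hand side is then at least $\delta^2$, a contradiction.
\end{proof}

The set $G_x$ may be scattered over many fibres $K_y$. We now gather it in a single one.

\begin{proposition}[Localization]\label{prop:local}
Suppose that $X$ is tame or that $|X|,|Y|<\kappa$. For every $\delta>0$ there are $E\in\cE$ and $f\colon X\to Y$ such that, for every $x$, the set $\Omega_{f(x)}$ contains $\kappa$ vectors that are $\delta$-concentrated on $E(x)$.
\end{proposition}
\begin{proof}
Let $E'$ and $G_x$ be given by Lemma \ref{lem:many} for $\delta/4$. We use the following observation.
\begin{quote}
$(*)$ Let $w_j\in G_{x_j}$ be distinct, let $w_j'\in\Omega$ be distinct, and suppose $w_j$ and $w_j'$ lie in the same $\Omega_y$ for each $j$. Then there is $E\in\cE$ such that each $w_j'$ is $\delta/2$-concentrated on $E(x_j)$.
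\end{quote}
Indeed, the partial isometry $T=\sum_jw_j'w_j^*$ is diagonal over $Y$, so it is $\delta/4$-$E''$-quasi-local for some $E''\in\cE$. For $E=E''\circ E'$,
\[\|p_{X\setminus E(x_j)}Tw_j\|\leq\|p_{X\setminus E(x_j)}Tp_{E'(x_j)}\|+\|p_{X\setminus E'(x_j)}w_j\|\leq\delta/2.\]

Suppose first that $X$ is tame. Let $J$ be the set of pairs $(x,A)$ such that $A=E(x)$ for some $E\in\cE_0$ and every $\Omega_y$ contains fewer than $\kappa$ vectors $\delta$-concentrated on $A$. By (T1), $|J|\leq\kappa$. For $j=(x,A)\in J$ choose $w_j\in G_x$, and then $w_j'$ in the same $\Omega_y$ and \emph{not} $\delta$-concentrated on $A$. Each choice has $\kappa$ candidates, so recursively we can keep the $w_j$ distinct and the $w_j'$ distinct. Take $E$ from $(*)$ and enlarge it so that $E\in\cE_0$. If some $j=(x,E(x))$ belonged to $J$, then $w_j'$ would contradict $(*)$. So no such pair is in $J$, which is the assertion.

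Otherwise $X$ is infinite, so $\lambda=\max(|X|,|Y|)<\kappa$ is infinite. For $w\in\Omega$ put $m_w=(\|p_xw\|^2)_x\in\ell^1(X)$. As $\ell^1(X)$ has density at most $\lambda$, each $\Omega_y$ splits into at most $\lambda$ classes within which $\|m_w-m_{w'}\|_1\leq\delta^2/2$. Call a class \emph{large} if it has more than $\lambda$ elements. All but at most $\lambda$ vectors of $\Omega_y$ lie in large classes.

Since $|G_x|>\lambda$, there is $f(x)\in Y$ with $|G_x\cap\Omega_{f(x)}|>\lambda$. There are at most $\lambda$ pairs $j=(x,O)$ with $O$ a large class in $\Omega_{f(x)}$. For these, choose distinct $w_j\in G_x\cap\Omega_{f(x)}$ and distinct $w_j'\in O$. With $E$ from $(*)$, every $w\in O$ satisfies $\|p_{X\setminus E(x)}w\|^2\leq\delta^2/4+\delta^2/2<\delta^2$.
\end{proof}

\subsection{The coarse equivalence}

\begin{theorem}\label{thm:core}
In the setting of Convention \ref{conv:ample}, suppose that $X$ is tame or that $|X|,|Y|<\kappa$. Then there is a unitary $V$ covering a coarse equivalence $X\to Y$ such that $V^*\in\Ql(X)$. If moreover $\Cp(X)\subseteq\Cp(Y)$, then $V^*\in\Cp(X)$.
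\end{theorem}
\begin{proof}
Fix $0<\delta\leq1/10$, and let $E_\delta$ and $f$ be given by Proposition \ref{prop:local}. Let $I$ be a union of orthonormal bases of the $H_x$. For $i\in I\cap H_x$, let $S_i$ be the set of vectors in $\Omega_{f(x)}$ that are $\delta$-concentrated on $E_\delta(x)$. Apply Lemma \ref{lem:decouple} with $\eta=\delta^2$, and define
\[Wi=w_i,\qquad W'i=p_{E_\delta(x)}w_i\qquad(i\in I\cap H_x).\]
Then $W$ is an isometry with $WH_x\subseteq K_{f(x)}$. The lemma with $A_i=X\setminus E_\delta(x)$ gives $\|W-W'\|^2\leq2\delta^2$. So $W'$ is bounded and controlled over $X$, and $\|W-W'\|\leq2\delta$. For every contraction $T$ it follows that
\begin{equation}\label{eq:five}
\|WTW^*-W'TW'^*\|\leq5\delta,\qquad\|W^*TW-W'^*TW'\|\leq5\delta.
\end{equation}

We need two remarks. First, if $T$ is at distance less than $1$ from $\Ql(X)$, then $\{(x',x)\mid\|p_{x'}Tp_x\|\geq1\}$ is an entourage, and likewise over $Y$. Second, every relation $R$ on $X$ supports a partial isometry $T_R$ that, for each $(x',x)\in R$, maps a unit vector of $H_x$ to a unit vector of $H_{x'}$. As $|R|\leq\kappa$, we can simply use different basis vectors for different pairs.

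\emph{Images of entourages.} Let $E\in\cE$. By \eqref{eq:five}, $WT_EW^*$ is within $5\delta$ of $\Cp(X)\subseteq\Ql(Y)$. Its $(f(x'),f(x))$ entry has norm $1$ for all $(x',x)\in E$. Hence $(f\times f)(E)\in\cF$.

\emph{Preimages of entourages.} Let $F\in\cF$ and $R=(f\times f)^{-1}(F)$. The operator $T=WT_RW^*$ is supported in $F$, so it lies in $\Ql(X)$. By \eqref{eq:five}, $T_R=W^*TW$ is within $5\delta$ of $W'^*TW'\in\Ql(X)$. Hence $R\in\cE$.

\emph{Density.} Since $W'\in\Ql(Y)$, there is $F\in\cF$ with $\|q_{Y\setminus F(y)}Wq_y\|\leq3\delta<1$ for all $y$. As $W$ is an isometry with range in $q_{f(X)}H$, every $F(y)$ meets $f(X)$.

Thus $f$ is a coarse equivalence. Next, $\|1-W'^*W\|\leq2\delta$ and $W'^*\in\Ql(Y)$. So there is $F\in\cF$ with $\|q_{Y\setminus F(f(x))}p_x\|\leq3\delta<1/2$ for all $x$. If $f',F'$ come from another value of $\delta$, then $F(f(x))$ and $F'(f'(x))$ must intersect, so $f$ and $f'$ are close. Fix a unitary $V$ covering all these maps. For each $\delta$, the operator $V^*$ is within $2\delta$ of
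\[V^*W'^*W=(V^*W'^*V)(V^*W).\]
The second factor is controlled over $X$. The first lies in $\Ql(X)$, and it lies in $\Cp(X)$ if $W'\in\Cp(Y)$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Rigidity phenomena for ample modules}\label{s:rigid}

We now reduce Theorem \ref{A} to Theorem \ref{thm:core}. Recall that the multiplier algebra of a non-degenerate $C^*$-subalgebra of $\BB(H)$ is its idealizer in $\BB(H)$.

\subsection{Multipliers of the Roe algebra}
The following is \cite[Theorem 4.1]{BV} for metric spaces of bounded geometry, and \cite[Corollary 11.1.1]{MV} for spaces that are both coarsely locally finite and countably generated.

\begin{proposition}\label{prop:mult}
For every module over a tame space, the multiplier algebra of $\Roe(X)$ is $\Cp(X)$.
\end{proposition}
\begin{proof}
Only one inclusion needs proof. Let $T$ be a multiplier and $\eps>0$. Since $\KK(p_CH)\subseteq\Roe(X)$, the operator $T$ commutes with $p_C$ for each component $C$. We claim that for bounded $B$,
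\begin{equation}\label{eq:tight}
\inf\{\|p_{X\setminus A}Tp_B\|\mid A\text{ small}\}=0.
\end{equation}
Otherwise there are $\theta>0$, sets $A_n$ as in (T2) and unit vectors $v_n\in p_BH$ such that $u_n=p_{A_n}Tv_n$ has norm greater than $\theta$. Let $P\in\Roe(X)$ be the projection from (T2). Then $PTp_B$ is compact, so $\|p_{A_n}PTp_B\|\to0$. But $p_{A_n}PTv_n=u_n$, a contradiction. The same holds for $T^*$.

We split $X$ into pieces $Z$ with $p_ZT=Tp_Z$. If $X$ is countably generated, take the components. If it is locally finite, take the connected components of the graph formed by the non-zero entries of $T$. These are countable by \eqref{eq:tight}. In both cases a piece is the union of an increasing sequence of bounded sets that is cofinal among its bounded subsets. By \eqref{eq:tight}, Lemma \ref{lem:band} applies on each piece. Hence $T$ is within $\eps$ of a band sum of blocks $t=p_{D_m}Tp_{D_n}$, and each bounded set meets only finitely many of the sets $D_n$ obtained in this way.

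For each block $t$ there is a finite rank diagonal projection $r_t\leq p_{D_m\cup D_n}$ with the following property. For $E\in\cE_0$, if $r_ttr_t$ is within $\eps$ of an operator supported in $E$, then so is $t$. To see this, fix $E$. If all compressions of $t$ by finite rank diagonal projections have such approximants, a weak cluster point of these approximates $t$. So if $t$ has no approximant, then some compression has none, and neither does any larger one. Only $E\cap(D_m\times D_n)$ matters here, so by (T1) one projection works for all $E\in\cE_0$.

The join $r$ of all the $r_t$ is diagonal and has finite rank on bounded sets. Hence $rTr\in\Roe(X)$, and $rTr$ is within $\eps$ of an operator supported in some $E\in\cE_0$. Compressing, the same is true of every $r_ttr_t$, and therefore of every block $t$. Summing along the three diagonals, $T$ is within $4\eps$ of an operator supported in $E$.
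\end{proof}

\subsection{Removing the stabilization}

\begin{proposition}\label{prop:destab}
Let $|X|,|Y|\leq\kappa$. Assume that $X$ is tame if $\cR_1$ is the Roe algebra, and that $Y$ is tame if $\cR_2$ is. If $\cR_{1,\kappa}(X)\otimes\KK(L_1)\cong\cR_{2,\kappa}(Y)\otimes\KK(L_2)$, then $\cR_{1,\kappa}(X)\cong\cR_{2,\kappa}(Y)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:spatial}, both stabilized algebras are one algebra $\cA\subseteq\BB(H)$. Let $M$ be its multiplier algebra. We write $\sim$ and $\precsim$ for Murray--von Neumann comparison in matrices over $M$. Let $e,e'\in M$ be of the form $1\otimes{}$(a rank one projection), on $L_1$ and $L_2$ respectively. It suffices to prove $e\sim e'$, since $e\cA e$ and $e'\cA e'$ are the two unstabilized algebras.

As the fibres have infinite dimension, $e\sim e\oplus e$ and $e'\sim e'\oplus e'$. For a non-zero finite rank projection $d$ on $L_2$, put $\hat d=1\otimes d$. Then $\hat d\sim e'$. If a projection $g\in M$ satisfies $\|(1-\hat d)g\|<1$, then $g\hat dg$ is invertible in $gMg$, so $g\precsim e'$.

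We claim that $e\precsim e'$. If $\cR_1$ is unital, then $e\in\cA$, so $\|(1-\hat d)e\|<1$ for some $d$ and we are done. Suppose then that $\cR_1$ is the Roe algebra. We first show that
\[\|(1-\hat d)p_{X\setminus A}e\|<1\quad\text{for some $d$ and some small $A$}.\]
If not, we can recursively choose $A_n$ as in (T2), unit vectors $u_n\in p_{A_n}eH$ and projections $d_1\leq d_2\leq\cdots$ with $\|\hat d_nu_n\|\leq1/4$ and $\|\hat d_{n+1}u_n\|\geq3/4$. By (T2), some $P\in\cA$ fixes all $u_n$. Then $\|(\hat d_{n+1}-\hat d_n)P\|\geq1/2$ for all $n$. This is impossible for $P\in\cR_{2,\kappa}(Y)\otimes\KK(L_2)$, because $d_{n+1}-d_n\to0$ strongly.

Thus $p_{X\setminus A}e\precsim e'$. Let $C$ be one of the finitely many components meeting $A$. Then $B=A\cap C$ is bounded, and $p_Be$ has rank $\kappa$. If there is $x\in C\setminus A$, a controlled partial isometry gives $p_Be\sim p_xe\precsim e'$. Otherwise $C=B$ is bounded, so $p_C\cA=\KK(p_CH)$ and $\BB(p_CH)\subseteq M$. As $p_C=q_{C'}$ and $q_{C'}e'$ has rank $\kappa$, again $p_Be\precsim e'$. Adding up, $e\precsim e'\oplus\dots\oplus e'\sim e'$.

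By symmetry, $e'\precsim e$. Writing $e\sim e'\oplus g$, we get $e\sim e'\oplus e'\oplus g\sim e'\oplus e$. In the same way $e'\sim e\oplus e'$. Hence $e\sim e'$.
\end{proof}

\subsection{Stable and refined rigidity}

\begin{theorem}\label{thm:ample}
Assume one of the conditions {\rm(i)--(iii)} of Theorem \ref{A}. If $\cR_{1,\kappa}(X)$ and $\cR_{2,\kappa}(Y)$ become isomorphic after tensoring with $\KK(L_1)$ and $\KK(L_2)$, then they are isomorphic.

Every isomorphism between them has the form $\Ad(Vu)$, where $V$ is a unitary covering a coarse equivalence $X\to Y$ and $u\in\Ql(X)$ is a unitary. If neither $\cR_1$ nor $\cR_2$ is $\Ql$, then $u\in\Cp(X)$.
\end{theorem}
\begin{proof}
Passing to equivalent spaces, we may assume $|X|,|Y|\leq\kappa$, with strict inequalities in case (iii). In cases (i) and (ii) we may assume that coarsely locally finite spaces are locally finite. A locally finite model is covered by at most $\kappa$ finite sets, so the bound on the cardinality is kept. The first assertion is now Proposition \ref{prop:destab}.

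Identify the two algebras by Lemma \ref{lem:spatial}. The Roe algebra of an ample module is not unital, so either both algebras are unital or both are Roe algebras. In the latter case we are in case (i), and $\Cp(X)=\Cp(Y)$ by Proposition \ref{prop:mult}. Either way Convention \ref{conv:ample} holds. The assertion is symmetric in $X$ and $Y$, so in case (ii) we may assume that $X$ is the tame space. Now apply Theorem \ref{thm:core} and put $u=V^*$.
\end{proof}

This proves Theorem \ref{A}. Let ${\rm CE}(X)$ be the group of coarse equivalences of $X$ modulo closeness. Outer automorphisms are taken modulo unitary multipliers.

\begin{corollary}\label{cor:out}
Let $|X|\leq\kappa$. Suppose that $X$ is tame, or that $\cR$ is unital and $|X|<\kappa$. Then covering unitaries induce an isomorphism ${\rm CE}(X)\cong{\rm Out}(\cR_\kappa(X))$.
\end{corollary}
\begin{proof}
Unitaries covering close coarse equivalences differ by a controlled unitary, which is a multiplier. So the map is a well-defined homomorphism. It is surjective by Theorem \ref{thm:ample}.

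Suppose $V$ covers $f$ and $\Ad V=\Ad u$ for a unitary multiplier $u$. Then $u$ is quasi-local, by Proposition \ref{prop:mult} in the Roe case. The operator $u^*V$ commutes with each $\KK(p_CH)$, so it is diagonal. Hence $V$ is quasi-local, and $\|p_{X\setminus E(x)}Vp_x\|<1$ for some $E\in\cE$ and all $x$. Since $V$ covers $f$, this shows that $f$ is close to the identity.
\end{proof}

\section{Rigidity for spaces of bounded geometry}\label{s:bg}

In this section we prove Theorem \ref{C}. By Section \ref{s:prelim} we may work in the following setting.

\begin{convention}\label{conv:bg}
The spaces $X$ and $Y$ are uniformly locally finite and carry arbitrary modules. The algebra
\[\cA=\cR_1(X)\otimes\KK(L_1)=\cR_2(Y)\otimes\KK(L_2)\]
acts on $H=\bigoplus_xH_x=\bigoplus_yK_y$, where the fibres include the factors $L_1$ and $L_2$. Every element of $\cA$ is quasi-local over both spaces.
\end{convention}

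\subsection{Frames and a gliding hump}
An \emph{$X$-frame} is a diagonal projection $r\leq1\otimes d$, with $d$ a finite rank projection on $L_1$. If $\cR_1$ is the Roe algebra, we also require each $rp_x$ to have finite rank. Frames play the role of the submodules in \cite[\S8.2]{MV}. They are closed under finite joins, and $rTr\in\cA$ for every $T$ that is controlled over $X$. We define $Y$-frames in the same way, and all statements below hold with $X$ and $Y$ exchanged.

\begin{lemma}\label{lem:frame}
For $a\in\cA$ and $\eta>0$ there is an $X$-frame $r$ with $\|(1-r)a\|\leq\eta$.
\end{lemma}
\begin{proof}
If $\cR_1$ is unital, take $r=1\otimes d$ with $d$ large. Otherwise, approximate $a$ within $\eta/2$ by a controlled $t=(1\otimes d)t$ with all $p_xt$ compact. The non-zero entries of $t$ form a graph with countable connected components, and $t$ is a direct sum over them. Choose finite rank projections $r_x\leq p_x(1\otimes d)$ with $\sum_x\|(p_x-r_x)t\|\leq\eta/2$ on each of these components. Put $r=\sum_xr_x$.
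\end{proof}

The next lemma is a standard gliding hump argument (compare \cite[Lemma 3.2]{SW}).

\begin{lemma}\label{lem:hump}
Let $r$ be an $X$-frame. Let $t_n=rt_nr$ be finite rank contractions supported in one entourage of $X$, with $t_n\to0$ and $t_n^*\to0$ strongly. Let $z_n\in K_{y_n}$ be unit vectors tending weakly to $0$. For every $\eta>0$ there is $F\in\cF$ such that $\|q_{Y\setminus F(y_n)}t_nz_n\|\leq\eta$ for infinitely many $n$.
\end{lemma}
\begin{proof}
For fixed $m$, the norms of $t_m^*t_n$, $t_mt_n^*$, $t_mz_n$ and $t_nz_m$ tend to $0$. Pass to a subsequence on which they are at most $4^{-m-n}\eta$ for $m\neq n$. By the Cotlar--Stein lemma, $t=\sum_nt_n$ converges strongly. It is controlled and $t=rtr$, so $t\in\cA$. Choose $F$ such that $t$ is $\eta/2$-$F$-quasi-local, and note that $\|tz_n-t_nz_n\|\leq\eta/2$.
\end{proof}

\subsection{Large coefficients}
Fix unit vectors $v_x\in H_x$ in the range of one $X$-frame $r_0$, and $w_y\in K_y$ in the range of one $Y$-frame $s_0$. Random signs are used for similar purposes in \cite{MVbg} and \cite[\S4]{Zha}. We need a single choice of signs that works for all subsets of $Y$.

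\begin{lemma}\label{lem:signs}
Given $u_1,\dots,u_k\in H$, put $\rho(B)=\sum_i\|q_Bu_i\|^2$. There are signs such that $u=\sum_i\pm u_i$ satisfies $\rho(B)\geq\frac1{12}\rho(Y)-2\|q_{Y\setminus B}u\|^2$ for all $B\subseteq Y$.
\end{lemma}
\begin{proof}
For independent uniform signs, $\|q_yu\|^2$ has mean $\rho(y)$ and variance at most $2\rho(y)^2$. By the Paley--Zygmund inequality, $y$ belongs to $G=\{y\mid\|q_yu\|^2\geq\rho(y)/2\}$ with probability at least $1/12$. So $\rho(G)\geq\rho(Y)/12$ for some choice of signs. Finally, $\rho(G\setminus B)\leq2\|q_{Y\setminus B}u\|^2$.
\end{proof}

\begin{proposition}\label{prop:coeff}
We have $\inf_y\sup_x\|p_xw_y\|>0$.
\end{proposition}
\begin{proof}
Otherwise there are distinct $y_n$ such that $w_n=w_{y_n}$ satisfies $\sup_x\|p_xw_n\|\to0$. Take an $X$-frame $r$ with $\|(1-r)s_0\|\leq1/4$. Passing to a subsequence, we find disjoint finite sets $A_n$ such that $u_n=p_{A_n}rw_n$ has norm at least $1/2$.

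Choose signs for $(p_xu_n)_{x\in A_n}$ by Lemma \ref{lem:signs}. Let $t_n$ be the corresponding signed sum of the projections onto the lines $\mathbb Cp_xu_n$. Then $t_nw_n=\sum_{x\in A_n}\pm p_xu_n$. Lemma \ref{lem:hump} with $\eta=1/20$ gives $F\in\cF$ such that, along a subsequence,
\[\sum_{x\in A_n}\|q_{F(y_n)}p_xu_n\|^2\geq\tfrac1{12}\|u_n\|^2-\tfrac1{200}\geq\tfrac1{16}\|u_n\|^2.\]
Hence there are $x_n\in A_n$ and unit vectors $\xi_n\in rH_{x_n}$ with $\|q_{F(y_n)}\xi_n\|\geq1/4$.

We now go back from $Y$ to $X$. Take a $Y$-frame $s\geq s_0$ with $\|(1-s)r\|\leq1/8$, and put $\zeta_n=q_{F(y_n)}s\xi_n$. Then $\|\zeta_n\|\geq1/8$. Each $y$ lies in only finitely many $F(y_n)$, so $\zeta_n\to0$ weakly. The operators $w_n\zeta_n^*$ are supported in the transpose of $F$, and they map $\xi_n$ to $\|\zeta_n\|^2w_n$. Apply Lemma \ref{lem:hump} to them, with the spaces exchanged and $\eta=1/128$. We get $E\in\cE$ with $\|p_{X\setminus E(x_n)}w_n\|\leq1/2$ for infinitely many $n$. As $|E(x_n)|$ is bounded, this contradicts $\sup_x\|p_xw_n\|\to0$.
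\end{proof}

By the proposition and symmetry, there are $\gamma>0$ and maps $f\colon X\to Y$ and $g\colon Y\to X$ with
\[\|q_{f(x)}v_x\|\geq2\gamma,\qquad\|p_{g(y)}w_y\|\geq2\gamma.\]
Fix an $X$-frame $r\geq r_0$ with $\|(1-r)s_0\|\leq\gamma$, and put $u_y=p_{g(y)}rw_y$. Then $\langle w_y,u_y\rangle=\|u_y\|^2\geq\gamma^2$.

Call a family $(\zeta_i)$ \emph{Bessel} if $\|\sum_ic_i\zeta_i\|\leq\|c\|_2$ for all $c\in\ell^2$. Equivalently, $\sum_i|\langle\zeta_i,v\rangle|^2\leq\|v\|^2$ for all $v$. Grouping the terms according to $g(y)$ shows that $(u_y)$ is Bessel. The next lemma is immediate when the $H_x$ have bounded finite dimension, but not in general.

\begin{lemma}\label{lem:fibres}
The cardinalities of the sets $g^{-1}(x)$ are bounded.
\end{lemma}
\begin{proof}
Otherwise there are disjoint sets $B_n\subseteq g^{-1}(x_n)$ with $|B_n|=n$. Put $\xi_n=n^{-1/2}\sum_{y\in B_n}\pm u_y$. Given $y\in B_n$ and all the other signs, one of the two signs of $u_y$ gives $|\langle w_y,\xi_n\rangle|\geq n^{-1/2}\gamma^2$. By averaging, we can fix the signs so that $\|q_y\xi_n\|^2\geq\gamma^4/n$ for at least $n/2$ points $y$.

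Pick $y_n\in B_n$ and put $t_n=\xi_nu_{y_n}^*$. This operator is diagonal over $X$, and $t_nw_{y_n}=\|u_{y_n}\|^2\xi_n$. Since $(u_y)$ is Bessel, $\xi_n$ and $u_{y_n}$ have norm at most $1$ and tend weakly to $0$. Lemma \ref{lem:hump} with $\eta=\gamma^4/2$ gives $F\in\cF$ such that $\|q_{Y\setminus F(y_n)}\xi_n\|^2\leq\gamma^4/4$ for infinitely many $n$. But this quantity is at least $(n/2-\sup_y|F(y)|)\gamma^4/n$, which tends to $\gamma^4/2$.
\end{proof}

\subsection{The coarse equivalence}
The colouring in the next proof is that of \cite[Lemma 5.1]{Zha}.

\begin{lemma}\label{lem:control}
Let $(\zeta_i)_{i\in I}$ and $(\xi_i)_{i\in I}$ be Bessel families in the range of one $X$-frame. Suppose $\zeta_i\in H_{x_i}$ and $\xi_i\in H_{x_i'}$, where $\{(x_i',x_i)\mid i\in I\}\in\cE$. If $\|q_{y_i}\zeta_i\|\geq\theta$ and $\|q_{y_i'}\xi_i\|\geq\theta$ for some $\theta>0$ and all $i$, then $\{(y_i',y_i)\mid i\in I\}\in\cF$.
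\end{lemma}
\begin{proof}
The matrix $c_{ij}=\sum_y|\langle\zeta_j,q_y\zeta_i\rangle|^2$ is symmetric, with row sums at most $1$. Fix an integer $k\geq4\theta^{-6}$. There is a partition of $I$ into $k$ classes $J$ such that $\sum_{j\in J\setminus\{i\}}c_{ij}\leq1/k$ for all $i\in J$. For finite $I$, take a partition minimizing the total weight of the pairs of distinct indices within a class. The general case follows by compactness.

For each class $J$, the operator $t=\sum_{j\in J}\xi_j\zeta_j^*$ lies in $\cA$. For $i\in J$, the vector $tq_{y_i}\zeta_i$ is within $k^{-1/2}$ of $\|q_{y_i}\zeta_i\|^2\xi_i$. Hence $\|q_{y_i'}tq_{y_i}\|\geq\theta^3/2$. Since $t$ is quasi-local, these pairs $(y_i',y_i)$ form an entourage. Take the union over the $k$ classes.
\end{proof}

\begin{theorem}\label{thm:bg}
In the setting of Convention \ref{conv:bg}, $X$ and $Y$ are coarsely equivalent.
\end{theorem}
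\begin{proof}
Let $E\in\cE$, and let $N$ bound the cardinalities of its rows and columns. Apply Lemma \ref{lem:control} to the families $N^{-1/2}v_x$ and $N^{-1/2}v_{x'}$, indexed by $(x',x)\in E$. This gives $(f\times f)(E)\in\cF$.

Next, let $N$ be the bound from Lemma \ref{lem:fibres}. Apply Lemma \ref{lem:control} to the families $u_y$ and $N^{-1/2}v_{g(y)}$, indexed by $y\in Y$. As $\|q_yu_y\|\geq\gamma^2$, we get $\{(f(g(y)),y)\mid y\in Y\}\in\cF$. By symmetry, $g$ also preserves entourages and $g\circ f$ is close to the identity.
\end{proof}

\begin{corollary}
Two uniformly locally finite coarse spaces are coarsely equivalent if and only if their uniform Roe algebras are Morita equivalent.
\end{corollary}
\begin{proof}
Unital $C^*$-algebras are Morita equivalent if and only if they are stably isomorphic \cite{BGR}, so Theorem \ref{thm:bg} gives one implication. The other is known \cite[Corollary 8.3.5]{MV}.
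\end{proof}

\section{The limits of rigidity}\label{s:limits}

We finish by showing that the hypotheses of our theorems cannot simply be omitted. For a coarse structure $\cG$ on $\NN$, let $\cG_{\rm lf}$ be the coarse structure formed by the entourages of $\cG$ whose rows and columns are all finite.

\begin{lemma}\label{lem:lf}
On the module $\ell^2(\NN)$, the structures $\cG$ and $\cG_{\rm lf}$ define the same algebra $\Cp$ and the same algebra $\Ql$.
\end{lemma}
\begin{proof}
Given $T$ and $\eps>0$, Lemma \ref{lem:band} gives finite sets $D_n$ and a band sum $T'$ within $\eps$ of $T$. The relation $L=\bigcup_{|m-n|\leq1}D_m\times D_n$ has finite rows and columns. If $T$ is supported in $E$, then $T'$ is supported in $E\cap L$. If $T$ is $\eps$-$E$-quasi-local and $A'\times A$ misses $E\cap L$, then every block of $p_{A'}T'p_A$ has norm at most $\eps$. So $T$ is $4\eps$-$(E\cap L)$-quasi-local.
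\end{proof}

\subsection{Ample modules}
The construction is a variation on continuously controlled coarse structures \cite[Chapter 2]{Roe}.

\begin{theorem}\label{thm:counter}
There are countable coarse spaces $X$ and $Y$, not coarsely equivalent, and a Hilbert space that is an ample module of rank $\aleph_0$ over both, on which $\Cp(X)=\Cp(Y)$ and $\Ql(X)=\Ql(Y)$.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be disjoint countable dense subsets of $[0,1]$. For $S\subseteq[0,1]\setminus(X\cup Y)$, let $R_S$ be the equivalence relation on $[0,1]$ whose classes are $X\cup S$, $Y$, and singletons. Declare a relation on $X$, or on $Y$, to be an entourage if its closure in $[0,1]^2$ lies in $R_S$. By compactness $\overline{E\circ E'}\subseteq\overline E\circ\overline{E'}$, so this defines coarse structures.

\emph{The algebras agree for every $S$.} Choose $(x_n,y_n)\in X\times Y$ with $|x_n-y_n|\to0$, such that every point of $X$ and every point of $Y$ occurs infinitely often. This is possible by density, treating $X$ at even steps and $Y$ at odd steps. Then $\ell^2(\NN)$ is an ample module over both spaces, with $H_x=\ell^2\{n\mid x_n=x\}$ and $K_y=\ell^2\{n\mid y_n=y\}$. Its algebras over $X$ and $Y$ are those of the coarse structures $\cG^X$ and $\cG^Y$ on $\NN$ pulled back along $n\mapsto x_n$ and $n\mapsto y_n$.

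Let $L\subseteq\NN\times\NN$ have finite rows and columns. Let $\Lambda$ be the set of limits of $(x_m,x_n)$ along sequences of distinct pairs $(m,n)\in L$. The closure of $\{(x_m,x_n)\mid(m,n)\in L\}$ is the union of this set and $\Lambda$. Since $X\times X\subseteq R_S$, we have $L\in\cG^X$ if and only if $\Lambda\subseteq R_S$. Along a sequence of distinct pairs both $m$ and $n$ tend to infinity, so using $(y_m,y_n)$ gives the same set $\Lambda$. Hence $L\in\cG^Y$ if and only if $\Lambda\subseteq R_S$. Thus $\cG^X_{\rm lf}=\cG^Y_{\rm lf}$, and Lemma \ref{lem:lf} applies.

\emph{The spaces are inequivalent for some $S$.} A subset of $Y$ is bounded if and only if its closure lies in $Y$, a condition independent of $S$. A sequence in $X$ converging to a point $s\notin X\cup Y$ is bounded if and only if $s\in S$. If $f\colon X\to Y$ is a coarse equivalence, then $B\subseteq X$ is bounded exactly when $f(B)$ is. So $f$ determines $S$. There are $2^{\aleph_0}$ maps $X\to Y$ and $2^{2^{\aleph_0}}$ sets $S$, so for some $S$ there is no coarse equivalence.
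\end{proof}

By Theorem \ref{A}(iii), these two spaces are distinguished by their unital algebras of rank $\aleph_1$.

\begin{remark}\label{rem:roe}
Unitality is needed in Theorem \ref{A}(ii) and (iii). In \cite[\S9.1]{MV} there is a connected uncountable space $X$ whose bounded sets are the countable ones. On any module over it, locally compact operators are compact. So for $\kappa\geq|X|$ its Roe algebra of rank $\kappa$ is isomorphic to that of a point.
\end{remark}

\subsection{Non-ample modules}
The following example is elementary and may well be folklore.

\begin{example}\label{ex:max}
Let $\cG$ consist of all relations on $\NN$. Then $(\NN,\cG)$ is equivalent to a point, while $(\NN,\cG_{\rm lf})$ is locally finite and unbounded. By Lemma \ref{lem:lf}, both have uniform Roe algebra $\BB(\ell^2(\NN))$. So Theorem \ref{A} fails for general faithful modules. Moreover, in Theorem \ref{C} bounded geometry cannot be weakened to coarse local finiteness, even for one of the two spaces.
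\end{example}

\begin{remark}\label{rem:open}
The first space in Example \ref{ex:max} is only \emph{coarsely} locally finite. We do not know whether $C^*_u(X)\cong C^*_u(Y)$ implies coarse equivalence when all bounded subsets of both $X$ and $Y$ are finite. It does if both spaces are countably generated \cite{MV}, or if both are uniformly locally finite \cite{Zha}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBFKVW} F.~Baudier, B.~M.~Braga, I.~Farah, A.~Khukhro, A.~Vignati and R.~Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. 230 (2022), 1071--1100.
\bibitem{BF} B.~M.~Braga and I.~Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. 374 (2021), 1007--1040.
\bibitem{BFV} B.~M.~Braga, I.~Farah and A.~Vignati, \emph{General uniform Roe algebra rigidity}, Ann. Inst. Fourier 72 (2022), 301--337.
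\bibitem{BV} B.~M.~Braga and A.~Vignati, \emph{A Gelfand-type duality for coarse metric spaces with property A}, arXiv:2007.10499.
\bibitem{BGR} L.~G.~Brown, P.~Green and M.~A.~Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $C^*$-algebras}, Pacific J. Math. 71 (1977), 349--363.
\bibitem{MVmod} D.~Mart\'inez and F.~Vigolo, \emph{Roe algebras of coarse spaces via coarse geometric modules}, J. Noncommut. Geom., doi:10.4171/jncg/642.
\bibitem{MV} D.~Mart\'inez and F.~Vigolo, \emph{A rigidity framework for Roe-like algebras}, arXiv:2403.13624.
\bibitem{MVbg} D.~Mart\'inez and F.~Vigolo, \emph{$C^*$-rigidity of bounded geometry metric spaces}, arXiv:2501.03128.
\bibitem{Pel} A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960), 209--228.
\bibitem{Roe} J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.
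\bibitem{SW} J.~\v{S}pakula and R.~Willett, \emph{On rigidity of Roe algebras}, Adv. Math. 249 (2013), 289--310.
\bibitem{Vig} A.~Vignati, \emph{The rigidity problem for uniform Roe algebras}, arXiv:2602.01998.
\bibitem{Zha} T.~Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096.
\end{thebibliography}
\end{document}
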